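\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\title[Limiting Behavior of Interfacial Waves]{The Limiting Behavior of Global Branches of Periodic Interfacial Gravity-Capillary Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
Ambrose, Strauss and Wright constructed global branches of periodic traveling waves on a vortex sheet with surface tension, and gave six alternatives for their behavior. We determine which alternative occurs, for every choice of the physical parameters and all but finitely many wave numbers. The speed, the curvature and the vortex sheet strength stay bounded, and the branch never returns to a flat state. Unless the densities are equal and the mean shear vanishes, the waves overturn and approach a smooth interface which touches itself. In the remaining case they become arbitrarily long and their speed has an explicit finite limit. For the other wave numbers we show that the curvature and the sheet strength can blow up only if the speed does. The proofs rest on a blow-up argument and on a nodal property which survives the presence of surface tension.
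\end{abstract}

\maketitle

\section{Introduction}

We study traveling waves of period $M>0$ on the interface between two infinitely deep, two-dimensional, irrotational ideal fluids. The lower fluid has density $\rho_1\ge0$, the upper one has density $\rho_2\ge0$, and $\rho_1+\rho_2>0$. The coefficient of surface tension is $\tau>0$ and the acceleration of gravity is $g\in\R$. The mean strength $\overline\gamma\in\R$ of the vortex sheet is prescribed. This means that the horizontal velocity tends to $V:=\pi\overline\gamma/M$ far below the interface and to $-V$ far above it. The interface is symmetric and embedded, but it need not be a graph.

Ambrose, Strauss and Wright \cite{ASW} proved that countably many connected sets of such waves bifurcate from the flat state, and that on each of them at least one of the following happens:
\begin{enumerate}[(a)]
\item the length of one period of the interface is unbounded;
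\item the curvature is unbounded;
\item the jump in tangential velocity, or its derivative, is unbounded;
\item along some sequence, the speeds and lengths converge and the interfaces converge to a curve which touches itself;
\item the set returns to the flat state at a different speed;
\item the speed is unbounded.
\end{enumerate}
They need to list (f) only when $\rho_1=\rho_2$ and $\overline\gamma=0$; otherwise it is absorbed into the other cases. Our purpose is to decide among these alternatives.

For a positive integer $k$ and a wave speed $c$, put $\xi=2\pi k/M$ and\footnote{Our $\tau$ is the physical coefficient. The constant so named in \cite{ASW} corresponds to $2\tau/(\rho_1+\rho_2)$.}
\begin{equation}\label{params}
a_1=\frac{\rho_1(c-V)^2}{2\tau\xi},\qquad
a_2=\frac{\rho_2(c+V)^2}{2\tau\xi},\qquad
G=\frac{g(\rho_1-\rho_2)}{\tau\xi^2}.
\end{equation}
The dispersion relation is $2(a_1+a_2)=1+G$. We call $k$ \emph{admissible} if this quadratic equation for $c$ has two real roots $c_-(k)<c_+(k)$, and if $G\notin\{2,3,\dots\}$. Every large $k$ is admissible. The \emph{branch} $\CC_\pm(k)$ is the connected component of the flat state with speed $c_\pm(k)$ in the closure of the set of non-flat waves of period $M/k$. A precise definition is given in Section \ref{sec:global}.

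\begin{theorem}\label{main}{\bf (Main Theorem)}
Let $\tau$, $M$, $\overline\gamma$, $\rho_1$, $\rho_2$ and $g$ be arbitrary as above. There is a $k_0$ such that, for all $k\ge k_0$, each of the branches $\CC_\pm(k)$ has the following properties.
\begin{enumerate}[(i)]
\item Its non-flat waves have minimal period $M/k$, and the height increases strictly along the interface from trough to crest.
\item The speed, the curvature, the jump in tangential velocity, and all arclength derivatives of the last two are bounded on the branch. The branch contains only one flat state. Thus none of {\rm(b), (c), (e), (f)} occurs.
\item If $\rho_1\ne\rho_2$ or $\overline\gamma\ne0$, then {\rm(d)} occurs and {\rm(a)} does not. The self-touching curve is smooth, and the branch contains overturned waves.
\item If $\rho_1=\rho_2=\rho$ and $\overline\gamma=0$, then {\rm(a)} occurs and {\rm(d)} does not. Along every sequence on the branch whose lengths tend to infinity,
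\[
c^2\longrightarrow \frac{4\tau k}{\rho M}=\frac4\pi\,c_\pm(k)^2 .
\]
\end{enumerate}
When $\overline\gamma=0$ and $g(\rho_1-\rho_2)=0$ one may take $k_0=1$.
\end{theorem}

So for every choice of parameters there are countably many branches on which exactly one of the six alternatives occurs. The next theorem covers the small wave numbers as well, and it shows what determines $k_0$.

\begin{theorem}\label{detailed}{\bf (All wave numbers)}
There is an absolute constant $\beta\in(0,1)$ for which the following hold.
\begin{enumerate}[(I)]
\item On any set of waves of period $M$ with bounded speed, the curvature, the jump in tangential velocity and all their arclength derivatives are bounded. If $g(\rho_1-\rho_2)\ne0$, then the length is bounded too, and for every admissible $k$ each branch satisfies {\rm(d), (e)} or {\rm(f)}.
\item Let $k$ be admissible and $G\le\beta$; this includes every admissible $k$ when $g(\rho_1-\rho_2)\le0$. Then $\CC_\pm(k)$ has property {\rm(i)} of Theorem \ref{main}. None of {\rm(b), (c), (f)} occurs, and at least one of {\rm(a), (d), (e)} does. Outcome {\rm(e)} means that $\CC_+(k)=\CC_-(k)$. Outcome {\rm(a)} is possible only if $G=0$ and $a_1,a_2\to1/\pi$ as the length tends to infinity.
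\item If $k$ is admissible, $|G|\le\beta$ and
$\dfrac{2\rho_1\rho_2V^2}{(\rho_1+\rho_2)\tau\xi}\le\beta$,
then {\rm(e)} does not occur.
\end{enumerate}
\end{theorem}

The list in (II) cannot be shortened. Theorem \ref{main} provides examples of (a) and of (d), and at the end of the paper we exhibit closed loops. One question is left open. When $g(\rho_1-\rho_2)>0$ there may be finitely many $k$ with $G>\beta$, and for these we do not exclude (f). Our method needs some upper bound on $G$, since a second harmonic resonates with the first at $G=2$. The constant $\beta$ comes from a compactness argument and is not explicit. We also note that $\CC_\pm(k)$ is taken among waves of period $M/k$, so we do not follow secondary bifurcations which enlarge the period. Part (I) applies to those waves too.

Overturned and self-touching waves with surface tension were previously known near explicit solutions. For one fluid without gravity they occur in Crapper's family \cite{Crapper}. Akers, Ambrose and Wright \cite{AAW2} perturbed this family by small gravity. C\'ordoba, Enciso and Grubic \cite{CEG1,CEG2} perturbed it by small gravity and a small upper density, and obtained self-touching two-fluid interfaces. Theorem \ref{main}(iii) places no restriction on the density ratio, and it connects these waves to the flat state. Global bifurcation theorems for other problems with surface tension, such as \cite{Matioc,WW,HTW}, end with lists of alternatives. For gravity waves with constant vorticity, Cadiot and Haziot \cite{CH} recently gave a computer-assisted proof that the branch reaches self-intersection, for one choice of the parameters.

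For the present problem, the evidence about the alternatives has been numerical \cite{AAW,AAPW}. The computations in \cite{AAPW} are described there as realizing all the alternatives of \cite{ASW}. Theorem \ref{detailed} shows that (b), (c) and (f) cannot occur on our branches when $G\le\beta$. In comparing the two, one should keep in mind that the variables $\theta_\alpha$ and $\gamma$ of the normalized arclength formulation contain a factor of the length, while (b) and (c) concern the physical quantities.

As explained in \cite{ASW}, the maximum principle arguments which preserve nodal properties of gravity waves do not appear to work with surface tension. We instead integrate the Bernoulli condition against $dx$. This expresses the sine of the tangent angle as a sum of three terms. If the height is monotone, each term has a sign, even for overturned waves. The idea of an invariant cone for the tangent angle comes from the theory of Nekrasov's equation; see \cite{Toland}. Okamoto \cite{Okamoto} used a positivity assumption to characterize Crapper's waves. Our a priori estimates need no nodal information. They come from a blow-up argument, in which the limit is a flow around convex obstacles that we show cannot exist.

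The paper is organized as follows. Section \ref{sec:eq} contains the traveling wave equation and three estimates for the stream functions. In Section \ref{sec:fix} we write the equation as ``identity plus compact.'' Section \ref{sec:apriori} proves the a priori estimates, and Section \ref{sec:mono} treats monotone waves. The two theorems are proved in Section \ref{sec:global}.

\section{Traveling waves}\label{sec:eq}

\subsection{The equation}
We identify $\R^2$ with $\C$ and measure lengths in units of $1/\xi$, so that the period is $2\pi$. An \emph{interface} is an embedded curve $S$ of class $C^{2,1/2}$ whose arclength parameterization $z=x+iy$ satisfies
\[
z_s=e^{i\theta},\quad \theta\text{ is odd and $2L$-periodic},\quad x(0)=0,\quad z(s+2L)=z(s)+2\pi .
\]
Its curvature is $\kappa=\theta_s$. We have $\theta(0)=\theta(L)=0$ and $x(L)=\pi$, and $S$ is symmetric about the lines $x=0$ and $x=\pi$. A curve with these symmetries is embedded if and only if $z$ is injective on $[0,L]$ and
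\begin{equation}\label{strip}
0<x(s)<\pi\qquad\text{for }0<s<L .
\end{equation}
We fix the vertical position by $\int_0^Ly\,dx=0$. By Green's theorem, $y_{\min}\le0\le y_{\max}$ on $S$. We write $H=y_{\max}-y_{\min}$.

The lower fluid occupies the domain $\Omega_1$ to the right of $S$, and the upper fluid the domain $\Omega_2$ to its left. Let $W_1$ and $W_2$ be the conformal maps of these domains onto the lower and upper half-planes with $W_j(z+2\pi)=W_j(z)+2\pi$ and $W_j(z(0))=0$. Then $W_j'\to1$ as $|y|\to\infty$, and $W_j'$ is real on the lines of symmetry. Set $\psi_j=|\im W_j|$ in $\Omega_j$ and $\psi_j=0$ elsewhere. This function is subharmonic in $\C$. On $S$ we have
\[
W_j'=q_je^{-i\theta},\qquad q_j=|\nabla\psi_j|>0 ,
\]
and the maximum principle gives $|\nabla\psi_j|\le\max_Sq_j$ in $\Omega_j$.

In the frame of the wave, the complex velocities are $(V-c)W_1'$ and $-(V+c)W_2'$. The jump in tangential velocity is therefore
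\begin{equation}\label{jump}
(V-c)q_1+(V+c)q_2 .
\end{equation}
By Bernoulli's law, the Young--Laplace condition says that $\kappa-a_1q_1^2+a_2q_2^2-Gy$ is constant on $S$. Now $\int_0^L\kappa\,dx=0$, and Cauchy's theorem gives
\[
\int_0^Lq_j^2\,dx=\re\int_0^L (W_j')^2\,dz=\pi .
\]
This determines the constant, and the traveling wave equation is
\begin{equation}\label{eq}
\kappa=a_1q_1^2-a_2q_2^2+h,\qquad h:=Gy-a_1+a_2 .
\end{equation}
An interface satisfying \eqref{eq} is called a \emph{wave} with parameters $a_1,a_2\ge0$ and $G\in\R$. Waves are smooth, by Schauder estimates and induction.

The substitution $z(s)\mapsto\pi-z(L-s)$ turns a wave with parameters $(a_1,a_2,G)$ into one with parameters $(a_2,a_1,G)$. It interchanges the two fluids and replaces $\theta(s)$ by $\theta(L-s)$. We call it the \emph{exchange symmetry}.

\subsection{Estimates for the stream functions}
We write $B_r(z)$ for the open disc of radius $r$ about $z$, and $B_r=B_r(0)$.

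\begin{lemma}\label{koebe}
For every interface, $|\nabla\psi_j|\le1+2/\psi_j$ in $\Omega_j$. Moreover, for all $z=x+iy\in\C$,
\begin{equation}\label{decay}
\psi_1(z)\le Ce^{-(y-y_{\min})/2}\dist(z,S)^{1/2},\quad
\psi_2(z)\le Ce^{-(y_{\max}-y)/2}\dist(z,S)^{1/2},
\end{equation}
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
It suffices to treat $j=1$. The relation $F(e^{-iW_1(z)})=e^{-iz}$ defines a univalent function $F(\zeta)$ on the unit disc with $F(0)=0$. Here $r:=|\zeta|=e^{-\psi_1}$, $|F|=e^y$ and $\zeta F'/F=1/W_1'$. The classical distortion theorems \cite[Chapter 2]{Duren} state that
\[
\Big|\frac{\zeta F'}{F}\Big|\ge\frac{1-r}{1+r},\qquad
|F|\le\frac{|F'(0)|\,r}{(1-r)^2},\qquad |F'(0)|\le4e^{y_{\min}} .
\]
The first gives $|\nabla\psi_1|\le\coth(\psi_1/2)\le1+2/\psi_1$. The other two give
\[
\psi_1\le2\sinh(\psi_1/2)\le2e^{-(y-y_{\min})/2}.
\]
This proves \eqref{decay} when $\dist(z,S)\ge1/2$. Otherwise let $z_0$ be a nearest point of $S$. Since $\psi_1$ is subharmonic and vanishes on a curve joining $z_0$ to $\partial B_1(z_0)$, Beurling's estimate \cite[Section III.9]{GM} gives $\psi_1(z)\le C|z-z_0|^{1/2}\sup_{B_1(z_0)}\psi_1$.
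\end{proof}

The next estimate requires no chord-arc condition, so it remains valid as an interface approaches self-contact.

\begin{lemma}\label{local}
Let $\Gamma$ be a smooth, properly embedded curve which divides the plane. Let $\psi\ge0$ be continuous, harmonic on one side of $\Gamma$ and zero elsewhere, and let $q=|\nabla\psi|$ on $\Gamma$. Fix $z_0\in\Gamma$, put $N=\sup_{B_2(z_0)}\psi$, and let $I_r$ be the arc of length $2r$ centered at $z_0$. If $|\kappa|\le K$ on $\Gamma\cap B_2(z_0)$, then
\[
\|q\|_{C^{p,1/2}(I_{1/2})}\le C(K,p)\,N
\]
for $p=0$. The same holds for $p\ge1$ if also $\|\kappa\|_{C^{p-1,1/2}(I_1)}\le K$.
\end{lemma}

\begin{proof}
Take any point of $I_{1/2}$ as the origin, with horizontal tangent and with $\psi$ harmonic just above it. The arc through the origin is a graph $y=\eta_1(x)$ over an interval whose length depends only on $K$. Fix a small $r_0=r_0(K)$, and let $r\in(0,r_0]$ be the largest number for which $D=B_r\cap\{y>\eta_1(x)\}$ does not meet $\Gamma$. We claim that
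\begin{equation}\label{neck}
\sup_D\psi\le Cr^{p+2}N .
\end{equation}

Only small $r$ need be considered. Then a second arc of $\Gamma$ meets $\partial D$. It has bounded curvature and cannot cross the first arc, so it is also a graph $y=\eta_2(x)$ over an interval of fixed length. The gap $\eta_2-\eta_1$ is positive, has bounded second derivative, and is $O(r)$ at a point with $|x|\le r$. Its derivative at that point is therefore $O(\sqrt r)$, and so $\eta_2-\eta_1\le Cr$ for $|x|\le\sqrt r$.

The function equal to $\psi$ between the two graphs and to zero elsewhere is subharmonic for $|x|<\sqrt r$. It vanishes on a fixed fraction of each disc of radius $2Cr$ centered between the graphs. By the mean value inequality, its supremum over $|x|\le X$ drops by a fixed factor whenever $X$ decreases by $2Cr$. Hence $\sup_D\psi\le CN\exp(-1/(C\sqrt r))$, which implies \eqref{neck}.

The boundary Schauder estimate on $D$, scaled by $r$, now gives $|\partial_s^iq|\le CrN$ at the origin for $i\le p$. It also bounds the $C^{1/2}$ seminorm of $\partial_s^pq$ by $CN$ within arclength $r/4$ of the origin. Given two points of $I_{1/2}$, we use the second bound if their arclength distance is less than a quarter of the radius $r$ of one of them. Otherwise we use the first bound at both points.
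\end{proof}

\begin{lemma}\label{holder}
Suppose that $|\kappa|$, $q_1$ and $|\partial_sq_1|$ are at most $K$ on $S$. Then $v=W_1'\circ W_1^{-1}$ is $\frac12$-H\"older continuous on the closed lower half-plane, with a constant depending only on $K$. The same is true for any rescaling of $S$ and $W_1$ which satisfies these bounds.
\end{lemma}

\begin{proof}
On the real axis $dw=q_1\,ds$, so $(v^2)'=2(\partial_sq_1-i\kappa q_1)e^{-2i\theta}$ is bounded. By the maximum principle, $|(v^2)'|\le C$ in the half-plane. If $|v(w)|^2\le2C|w-w'|$, then both $v(w)$ and $v(w')$ are $O(|w-w'|^{1/2})$. Otherwise $|v|^2\ge C|w-w'|$ on the segment from $w$ to $w'$, and we integrate $|v'|\le C/|v|$ along it.
\end{proof}

\section{Reformulation as ``identity plus compact''}\label{sec:fix}

As in \cite{AAW,ASW}, the unknown is the tangent angle as a function of the normalized arclength $\alpha=\pi s/L$. As in \cite{ASW,Matioc}, compactness is gained by inverting the derivative in the curvature.

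Let $X$ be the space of odd $2\pi$-periodic functions of class $C^{1,1/2}$, and let a bar denote the mean over a period. A function $\theta\in X$ with $\overline{\cos\theta}>0$ determines a curve of period $2\pi$, with $L=\pi/\overline{\cos\theta}$. Let $\OO\subset X$ be the open set on which this curve is embedded. For $\theta\in\OO$ define
\[
\TT(\theta)(\alpha)=\frac L\pi\int_0^\alpha(R-\overline R)\,d\alpha',\qquad R=a_1q_1^2-a_2q_2^2+Gy .
\]
Since $R$ is even, $\TT(\theta)$ is odd and periodic. The fixed points of $\TT$ are exactly the waves.

Near any point of $\OO$, we may pull the Dirichlet problems for $\psi_1,\psi_2$ back to fixed domains, using $C^{2,1/2}$ diffeomorphisms which depend affinely on the parameterized curve. Schauder theory and the implicit function theorem then show that $q_j\in C^{1,1/2}$ depends smoothly on $\theta$. Thus $\TT$ is a smooth function of $(\theta,a_1,a_2,G)$ with values in $C^{2,1/2}$. As a map into $X$ it is locally compact.

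For a small graph $y=\eta(x)$ we have, to first order, $\theta=\eta'$, $q_1=1-|\partial_x|\eta$ and $q_2=1+|\partial_x|\eta$. Therefore
\begin{equation}\label{eig}
D\TT(0)\sin l\alpha=\mu_l\sin l\alpha,\qquad \mu_l=\frac{2(a_1+a_2)l-G}{l^2},\qquad l\ge1 .
\end{equation}
The equation $\mu_1=1$ is the dispersion relation. When it holds, $\mu_l=1$ only for $l=1$ and $l=G$. The compactness of $D\TT(0)$ gives the following fact.

\begin{lemma}\label{small}
Let $\theta_n\ne0$ be waves with convergent parameters and with $\theta_n\to0$ in $X$. Then a subsequence of $\theta_n/\|\theta_n\|_X$ converges in $X$ to a nonzero combination of those functions $\sin l\alpha$ for which $\mu_l=1$ at the limiting parameters.
\end{lemma}

\section{A priori estimates}\label{sec:apriori}

\begin{proposition}\label{apriori}{\bf (Bounds at bounded speed)}
Let $S_n$ be a sequence of waves whose parameters $(a_1,a_2,G)$ are bounded.
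\begin{enumerate}[(i)]
\item If $H\to\infty$, then $\max_{S_n}|h|\to0$. In particular $a_1-a_2\to0$ and $GH\to0$.
\item The functions $\kappa,q_1,q_2$ and each of their arclength derivatives are bounded uniformly in $n$.
\item $L\le C(1+H)^2$, with $C$ independent of $n$.
\end{enumerate}
\end{proposition}

We usually suppress the index $n$, and we pass to subsequences without comment.

\subsection{Rescaling}
On $S_n$ define $m=\max\{a_1q_1^2,\,a_2q_2^2,\,|h|\}$. Given $z_n\in S_n$, put $m_n=m(z_n)$ and
\[
\tilde z=m_n(z-z_n),\qquad\tilde\psi_j=\sqrt{a_jm_n}\,\psi_j,\qquad\tilde h=h/m_n .
\]
Then $\tilde q_j^2=a_jq_j^2/m_n$, and the rescaled curve $\tilde S_n$ satisfies
\begin{equation}\label{scaled}
\tilde\kappa=\tilde q_1^2-\tilde q_2^2+\tilde h .
\end{equation}
The function $\tilde h$ is affine in $\tilde y$ with slope $G/m_n^2$. By \eqref{decay},
\begin{equation}\label{sdecay}
\tilde\psi_1\le Ce^{-(y-y_{\min})/2}|\tilde z|^{1/2},\qquad
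\tilde\psi_2\le Ce^{-(y_{\max}-y)/2}|\tilde z|^{1/2}.
\end{equation}

In both applications below, $m_n$ is bounded away from zero, $G/m_n^2\to0$, and $m\le2m_n$ on rescaled discs whose radii tend to infinity. Applying Lemma \ref{local} and \eqref{scaled} in turn, we then bound all derivatives of $\tilde\kappa$ and $\tilde q_j$ on compact sets. Thus the arclength parameterizations of $\tilde S_n$, based at any bounded sequence of points, have subsequences which converge in $C^\infty_{\rm loc}(\R)$. We call the limits \emph{limit curves}.

\begin{lemma}\label{closed}
If the negative part of $\tilde\kappa$ tends to zero uniformly on compact sets, then no limit curve is periodic, that is, closed.
\end{lemma}

\begin{proof}
A closed limit curve has a point where its curvature is positive. By periodicity, two disjoint arcs of $\tilde S_n$ converge to the same oriented arc around that point. Both have the upper fluid on their left. A short transversal segment joining them must therefore cross a third arc of $\tilde S_n$ with the opposite orientation. This arc has bounded curvature and is trapped between the other two, so it converges to the same arc traversed backwards. Its limiting curvature is negative, contrary to the hypothesis.
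\end{proof}

\subsection{The height}
We prove Proposition \ref{apriori}(i). Suppose that $H\to\infty$ and $\sigma:=\max_{S_n}|h|\ge\delta>0$. Since $h$ is affine in $y$, we have $\sigma\ge|G|H/2$. For the same reason, $|h|\ge\sigma/3$ at one of the two levels which trisect $[y_{\min},y_{\max}]$.

We use a standard point selection. Start from a point of $S_n$ at that level. Whenever some point of $S_n$ within distance $\sqrt H/m(z)$ of the current point $z$ has $m>2m(z)$, move to it. The process stops because $m$ is bounded on $S_n$, and the total distance moved is at most $6\sqrt H/\delta$. For large $n$, the final point $z_n$ lies at least $H/4$ above $y_{\min}$ and at least $H/4$ below $y_{\max}$. It satisfies
\[
m_n\ge\max\{\delta/3,\ |G|H/6\},\qquad m\le2m_n\ \text{ for }|\tilde z|\le\sqrt H .
\]
In particular $G/m_n^2\to0$.

By \eqref{sdecay}, $\tilde\psi_j\to0$ locally uniformly. By Lemma \ref{local}, the same is true of $\tilde q_j$. The definition of $m_n$ then forces $|\tilde h(0)|=1$ for large $n$, and by the exchange symmetry we may assume $\tilde h(0)=1$. So $\tilde\kappa\to1$ locally uniformly, and the limit curve through the origin is a circle. This contradicts Lemma \ref{closed}. The last assertion of (i) follows because $y$ takes the value $0$ on $S_n$.

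Since $|y|\le H$ on $S_n$, it follows that $\max_{S_n}|h|$ is bounded in all cases.

\subsection{The curvature}
We prove Proposition \ref{apriori}(ii). It is enough to bound $m$. Indeed, $\kappa$ is then bounded, and $\psi_j$ is bounded near $S_n$ by \eqref{decay}, so Lemma \ref{local} and \eqref{eq} give all the other bounds by induction.

Suppose then that $m_n=\max_{S_n}m\to\infty$, and let the maximum be attained at $z_n$. Since $h$ is bounded, $\tilde h\to0$ uniformly on $\tilde S_n$. By the exchange symmetry we may assume that $\tilde q_1(0)=1$. We have $\tilde q_j\le1$ on all of $\tilde S_n$, so each $\tilde\psi_j$ has Lipschitz constant at most one. The bounds from Lemma \ref{local} therefore hold uniformly along the whole curve.

\medskip
\emph{Step 1. The upper flow vanishes in the limit.}
We may assume that $\tilde\psi_1\to\psi$ and $\tilde\psi_2\to\psi_*$ locally uniformly. The limits are nonnegative, Lipschitz and subharmonic, and $\psi\psi_*=0$. By \eqref{sdecay} both are at most $C|z|^{1/2}$. Lemma \ref{local} and $\tilde q_1(0)=1$ show that $\psi\not\equiv0$.

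The Alt--Caffarelli--Friedman formula \cite{ACF} states that, for such a pair vanishing at the origin,
\[
J(r)=r^{-4}\int_{B_r}|\nabla\psi|^2\int_{B_r}|\nabla\psi_*|^2
\]
is nondecreasing. By Caccioppoli's inequality each integral is $O(r)$. So $J(r)\to0$ as $r\to\infty$, and $J\equiv0$. Hence $\psi_*\equiv0$, and $\tilde q_2\to0$ locally uniformly by Lemma \ref{local}. In particular Lemma \ref{closed} applies, and on every limit curve
\begin{equation}\label{limit}
\kappa=q^2,\qquad q:=\lim\tilde q_1 .
\end{equation}

\emph{Step 2. The limit curves are convex and open in a common direction.}
Take two points of a limit curve. Join the corresponding points of $\tilde S_n$ by a shortest path in the closure of the upper fluid. These paths have bounded length. They are of class $C^{1,1}$ and bend only along concave parts of the boundary, so their curvature is bounded by the negative part of $\tilde\kappa$, which tends to zero. They therefore converge in $C^1$ to the chord between the two points. It follows that $\psi$ vanishes on every chord, and that the limit curve lies in the closed half-plane to the left of each of its tangents.

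Such a curve is a line or parameterizes the boundary of its convex hull. It is not closed, so its tangent angle $\theta$ is nondecreasing and $\theta(+\infty)-\theta(-\infty)\le\pi$. Passing to the limit in the chords, we find that $\psi$ vanishes on rays with directions $e^{i\theta(+\infty)}$ and $-e^{i\theta(-\infty)}$.

On the other hand, $\psi$ cannot vanish on two rays with different directions. Outside a large disc, two such rays would divide the plane into two regions, each contained in a sector of opening less than $2\pi$. Since $\psi\le C|z|^{1/2}$, the Phragm\'en--Lindel\"of principle would make $\psi$ bounded. It would then be constant, hence zero.

So all these rays, for all limit curves, have the same direction. After a rotation of the plane it is $i$. On every limit curve, $\theta$ then increases from $-\pi/2$ to $\pi/2$, modulo $2\pi$. By \eqref{limit},
\begin{equation}\label{force}
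\cos\theta\ge0,\qquad\int_\R q^2\,ds=\pi,\qquad\int_\R q^2\cos\theta\,ds=2 .
\end{equation}

\emph{Step 3. The contradiction.}
Let $w=\sqrt{a_1m_n}\,(W_1(z)-W_1(z_n))$, and regard $v_n=dw/d\tilde z$ as a function of $w=\varphi-it$, $t\ge0$. Then $|v_n|\le1$ and $|v_n(0)|=1$. By Lemma \ref{koebe},
\[
|v_n|\le\sqrt{a_1/m_n}+2a_1/t .
\]
By Lemma \ref{holder}, we may assume that $v_n\to v$ locally uniformly on the closed half-plane. The limit satisfies $|v(0)|=1$ and $|v|\le\min\{1,C/t\}$. By Hurwitz's theorem it has no zeros with $t>0$.

Let $\varphi_0\in\R$ be a point with $v(\varphi_0)\ne0$. The corresponding point of $\tilde S_n$ is $\int_0^{\varphi_0}dw/v_n$, and integration along a semicircle shows that it stays bounded. Take a limit curve based at these points, and put $\varphi(s)=\varphi_0+\int_0^sq$. Then $v(\varphi(s))=q(s)e^{-i\theta(s)}$. The range of $\varphi(s)$ is an interval $I$ with $\varphi_0$ in its interior, and \eqref{force} gives
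\[
\re v\ge0\ \text{ on }I,\qquad\int_I|v|\,d\varphi=\pi,\qquad\int_I\re v\,d\varphi=2 .
\]
Thus $\re v\ge0$ on all of $\R$. Any compact subset of $\{\varphi\in\R:v\ne0\}$ is covered by finitely many of these intervals, which may be chosen so that no point lies in more than two of them. Hence
\begin{equation}\label{L1}
0<\int_\R|v|\,d\varphi\le\pi\int_\R\re v\,d\varphi .
\end{equation}
By Poisson's formula and monotone convergence,
\[
\int_\R\re v\,d\varphi=\lim_{t\to\infty}\pi t\re v(-it)\le C .
\]
So the bounded holomorphic function $v$ has integrable boundary values, and it belongs to the Hardy space $H^1$ of the half-plane. Every such function has $\int_\R v\,d\varphi=0$. This contradicts \eqref{L1}, and (ii) is proved.

\subsection{The length}
We prove Proposition \ref{apriori}(iii). Integrating the derivative of $x\cos\theta+y\sin\theta$ over $[0,L]$ gives
\[
L=\pi+\int_0^L\kappa\,(x\,dy-y\,dx).
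\]
We insert \eqref{eq}. On $S$ we have $q_j^2(x\,dy-y\,dx)=-\im\big(z(W_j')^2dz\big)$. For $j=1$ we deform the path into three segments in $\overline\Omega_1$, lying on $x=0$, on $y=y_{\min}-1$ and on $x=\pi$. Since $W_1'$ is bounded by (ii), the integral is $O((1+H)^2)$. The case $j=2$ is symmetric.

For the remaining term we apply Green's theorem to the region between the arc and the same three segments. The exterior derivative of $h\,(x\,dy-y\,dx)$ is $(2h+Gy)\,dx\wedge dy$, and both $h$ and $Gy$ are bounded on that region. So this term is $O(1+H)$. The proof of Proposition \ref{apriori} is complete.\qed

\section{Monotone waves}\label{sec:mono}

We call a wave \emph{monotone} if it is not flat and $0\le\theta\le\pi$ on $[0,L]$. Then $y$ is nondecreasing on $[0,L]$, although $x$ need not be. We call it \emph{strictly monotone} if $0<\theta<\pi$ on $(0,L)$ and $\kappa(0)>0>\kappa(L)$. Strict monotonicity is an open condition in $X$.

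\subsection{An integral equation for the tangent angle}
Since $\kappa\,dx=d\sin\theta$, equation \eqref{eq} integrates to
\begin{equation}\label{nek}
\sin\theta=a_1P_1+a_2P_2-GP_3 ,
\end{equation}
where
\[
P_1(s)=\int_0^s(q_1^2-1)\,dx,\qquad P_2(s)=\int_0^s(1-q_2^2)\,dx,\qquad P_3(s)=-\int_0^sy\,dx .
\]
All three vanish at $s=0$ and $s=L$, and the exchange symmetry interchanges $P_1$ and $P_2$. Let $\varphi_j(s)=W_j(z(s))$. This function increases from $0$ to $\pi$ on $[0,L]$, with $d\varphi_j=q_j\,ds$. Put
\[
\lambda_j=\frac2\pi\int_0^L\theta\sin\varphi_j\,d\varphi_j,\qquad d(s)=\min\{1,s,L-s\}.
\]
For a monotone wave, $0<\lambda_j\le4$.

\begin{lemma}\label{positive}
Every monotone wave satisfies $\varphi_1\ge x$ on $[0,L]$, and
\begin{equation}\label{Pj}
P_j\ge C^{-1}\lambda_j\sin x\ \text{ on }[0,L],\qquad\int_0^LP_j\sin\varphi_j\,d\varphi_j=\pi\lambda_j\qquad(j=1,2),
\end{equation}
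where $C$ is an absolute constant. Moreover, $P_3'(0)>0>P_3'(L)$, and $0<P_3\le\pi H\,d$ on $(0,L)$.
\end{lemma}

\begin{proof}
It suffices to treat $j=1$. Let $f=W_1^{-1}$ and $w=\varphi-it$, and write $\log f'=-u+i\vartheta$. By symmetry and periodicity,
\begin{equation}\label{series}
\log f'=-\sum_{l\ge1}\vartheta_le^{-ilw},\qquad\vartheta=\sum_{l\ge1}\vartheta_le^{-lt}\sin l\varphi ,
\end{equation}
with real coefficients. On the real axis $\vartheta=\theta$ and $e^u=q_1$, so $\vartheta_1=\lambda_1$. The maximum principle gives $0<\vartheta<\pi$ in the half-strip $0<\varphi<\pi$, $t>0$.

The functions $\re\int_0^w(1/f'-f')\,dw$ and $\re\int_0^w(1-f')\,dw$ equal $P_1$ and $\varphi_1-x$ on the real axis. They tend to zero as $t\to\infty$, by \eqref{series}. Their $t$-derivatives are $-(e^u+e^{-u})\sin\vartheta$ and $-e^{-u}\sin\vartheta$. Therefore
\begin{equation}\label{rep}
P_1=\int_0^\infty(e^u+e^{-u})\sin\vartheta\,dt\ \ge\ \int_0^\infty e^{-u}\sin\vartheta\,dt=\varphi_1-x\ \ge\ 0 .
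\end{equation}
Since $\theta\ge0$ and $|\sin l\varphi|\le l\sin\varphi$, we have $|\vartheta_l|\le l\lambda_1$. For $t\ge3$ it follows that
\[
|\vartheta-\lambda_1e^{-t}\sin\varphi|\le\lambda_1\sin\varphi\sum_{l\ge2}l^2e^{-lt}\le\tfrac12\lambda_1e^{-t}\sin\varphi .
\]
In this range $\vartheta<\pi/2$, and so $\sin\vartheta\ge\pi^{-1}\lambda_1e^{-t}\sin\varphi$. Hence $P_1\ge C^{-1}\lambda_1\sin\varphi_1$. Combining this with \eqref{rep} gives
\[
\sin x\le\sin\varphi_1+(\varphi_1-x)\le(C/\lambda_1+1)P_1,
\]
which is the inequality in \eqref{Pj}. The identity in \eqref{Pj} follows on integrating by parts, because $dP_1/d\varphi=\re(1/f'-f')$ has first cosine coefficient $2\lambda_1$.

Finally, integration by parts and the normalization of $y$ give
\[
P_3(s)=\frac{\pi-x(s)}\pi\int_0^sx\,dy+\frac{x(s)}\pi\int_s^L(\pi-x)\,dy .
\]
Since $dy\ge0$, \eqref{strip} shows that $0<P_3\le\pi H$ on $(0,L)$. It also shows that $P_3'(0)=-y(0)>0$ and $P_3'(L)=-y(L)<0$. The bound $P_3\le H\min\{s,L-s\}$ follows from $|y|\le H$.
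\end{proof}

Multiply \eqref{nek} by $\sin\varphi_j\,d\varphi_j$ and integrate. Using $\sin\theta\le\theta$ and Lemma \ref{positive}, we find that every monotone wave satisfies
\begin{equation}\label{speed}
a_j\le\frac12+\frac{2H\max\{G,0\}}{\lambda_j},\qquad j=1,2 .
\end{equation}

\subsection{The nodal property}

\begin{proposition}\label{nodal}{\bf (Monotonicity is strict)}
There is an absolute constant $\beta\in(0,1)$ with the following property. If $G\le\beta$, then every monotone wave with $\max\{a_1,a_2\}\le1$ is strictly monotone and has $\max\{a_1,a_2\}<1$. If $|G|\le\beta$, it also has $a_1+a_2>\beta$.
\end{proposition}

\begin{proof}
First let $G\le0$. The three parameters do not all vanish, since the wave is not flat. By \eqref{nek} and Lemma \ref{positive}, $\sin\theta$ is positive on $(0,L)$ and has nonzero derivative at both ends. So the wave is strictly monotone, and $a_j\le1/2$ by \eqref{speed}.

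It remains to consider small $|G|$. If no $\beta$ works, then there is a sequence of monotone waves with $a_j\le1$ and $G\to0$, of which the $n$th either is not strictly monotone, or has $\max\{a_1,a_2\}=1$, or has $a_1+a_2\le1/n$. We may assume that the parameters converge. Proposition \ref{apriori} bounds $\kappa$, $q_j$ and their derivatives, and it shows that $GH\to0$. We show that all three possibilities fail along a subsequence.

\emph{Case 1: $\theta\to0$ uniformly.} Then $L\to\pi$ and $\theta\to0$ in $X$. When $G=0$, at most one $l$ has $\mu_l=1$. By Lemma \ref{small}, $\theta/\|\theta\|_X$ converges to a multiple of $\sin l\alpha$ which is nonnegative on $[0,\pi]$. So $l=1$ and $a_1+a_2\to1/2$, and the waves are strictly monotone for large $n$.

\emph{Case 2: $\max|\theta|$ is bounded away from zero.} We claim that $\lambda_1$ is bounded away from zero. Otherwise, \eqref{series} and $|\vartheta_l|\le l\lambda_1$ give $f'\to1$ locally uniformly in the open half-plane. By Lemma \ref{holder}, $1/f'\to1$ uniformly on the real axis, so that $\theta\to0$ uniformly, a contradiction. The same argument applies to $\lambda_2$. Now \eqref{speed} gives $a_j\le\frac12+o(1)$.

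Next, $|P_j|\le\pi(1+\max q_j)$ is bounded, and $GP_3\to0$ uniformly. If $a_1+a_2\to0$, then \eqref{nek} would give $\sin\theta\to0$ uniformly, and hence $\theta\to0$ uniformly. So $a_1+a_2$ is bounded away from zero. By \eqref{nek} and Lemma \ref{positive}, there is a $\delta>0$ independent of $n$ such that
\begin{equation}\label{lower}
\sin\theta(s)\ge\delta\sin x(s)-\pi|G|H\,d(s)\qquad\text{on }[0,L].
\end{equation}
Since $GH\to0$, differentiation at the endpoints gives $\kappa(0)>0>\kappa(L)$ for large $n$.

Suppose finally that $\sin\theta(s_0)=0$ with $0<s_0<L$. The curvature is bounded, so $|x_s|\ge1/2$ on an interval of fixed length centered at $s_0$. By \eqref{strip}, both $x(s_0)$ and $\pi-x(s_0)$ are then at least $C^{-1}d(s_0)$. This contradicts \eqref{lower} for large $n$. So the waves are strictly monotone for large $n$.
\end{proof}

\subsection{Long waves and self-contact without gravity}

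\begin{lemma}\label{long}
Along a sequence of monotone waves with $G=0$ and $L\to\infty$, we have $a_1\to1/\pi$ and $a_2\to1/\pi$.
\end{lemma}

\begin{proof}
The parameters are bounded by \eqref{speed}. By Proposition \ref{apriori}, $H\to\infty$ and $a_1-a_2\to0$. Lemmas \ref{koebe} and \ref{local} give
\[
q_1\le Ce^{-(y-y_{\min})/2},\qquad q_2\le Ce^{-(y_{\max}-y)/2}\qquad\text{on }S_n.
\]
Choose $s_n\in(0,L)$ with $y(s_n)=(y_{\min}+y_{\max})/2$. By \eqref{eq}, $\kappa\to0$ uniformly within any fixed arclength of $s_n$. Since $0\le x\le\pi$, this forces $\sin\theta(s_n)\to1$. Because $y$ is monotone and $L\le C(1+H)^2$,
\[
\int_{s_n}^Lq_1^2\,ds+\int_0^{s_n}q_2^2\,ds\le CLe^{-H/2}\to0 .
\]
Hence $P_1(s_n)=\pi-x(s_n)+o(1)$ and $P_2(s_n)=x(s_n)+o(1)$. Now \eqref{nek} reads $1=\pi a_1+o(1)$.
\end{proof}

\begin{lemma}\label{nocontact}
Every limit of monotone waves with $G=0$, $a_1=a_2$ and bounded length is an embedded curve.
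\end{lemma}

\begin{proof}
By \eqref{speed} and Proposition \ref{apriori}, we may assume that the parameters converge and that $\theta$, $q_1$, $q_2$ converge smoothly. The limit has $0\le\theta\le\pi$ and $0\le x\le\pi$ on $[0,L]$, and $\kappa=a_1(q_1^2-q_2^2)$. It is injective on $[0,L]$, because $x$ is strictly monotone on any interval where $y$ is constant.

So if it is not embedded, then $x(s_0)\in\{0,\pi\}$ for some $s_0\in(0,L)$. By the exchange symmetry we may assume that $x(s_0)=\pi$. Then $\theta(s_0)=\pi/2$. For the approximating waves, Lemma \ref{positive} gives
\[
\int_{s_0}^Lq_1\,ds=\pi-\varphi_1(s_0)\le\pi-x(s_0)\to0 .
\]
In the limit, therefore, $q_1=0$ and $\kappa\le0$ on $[s_0,L]$. Thus $\theta$ decreases from $\pi/2$ to $0$ on this interval, and $x(L)>x(s_0)=\pi$. This is impossible.
\end{proof}

\section{Global bifurcation}\label{sec:global}

\subsection{General considerations}
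Fix the physical constants and an admissible $k$. Through \eqref{params}, $\TT$ becomes a function of $(\theta,c)\in\OO\times\R$. Let $\Sigma$ be the closure in $\OO\times\R$ of the set of its fixed points with $\theta\ne0$. We define $\CC_\pm(k)$ to be the connected component of $(0,c_\pm(k))$ in $\Sigma$.

We use the theorem of Rabinowitz \cite{R} in the following form; see \cite[Theorem II.3.3]{K}, and \cite[Section 6]{ASW} for maps defined on an open set. Let $\TT:\OO\times\R\to X$ be smooth and locally compact, with $\TT(0,c)=0$. Suppose that $1$ is an algebraically simple eigenvalue of $D_\theta\TT(0,c_0)$, and that this eigenvalue crosses $1$ transversally as $c$ passes through $c_0$. Then $(0,c_0)\in\Sigma$, and its component either is not compact or contains a point $(0,c_1)$ with $c_1\ne c_0$. By \eqref{eig} and admissibility, the hypotheses hold at $c_0=c_\pm(k)$.

\begin{proposition}\label{alt}
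For every admissible $k$, the branch $\CC_\pm(k)$ satisfies at least one of {\rm(a), (d), (e), (f)}. In case {\rm(d)} the convergence is in $C^\infty$, and the branch contains overturned waves.
\end{proposition}

\begin{proof}
Suppose that (a), (e) and (f) fail. Then the branch is not compact, so it contains a sequence with no limit point in $\OO\times\R$. Along it, $c$ and $L$ are bounded, and $\theta(\alpha)$ is bounded in every $C^p$ by Proposition \ref{apriori}. A subsequence converges smoothly, and the limit has $\overline{\cos\theta}=\pi/L>0$. The limit is not in $\OO$, so its curve is not embedded. This is (d).

In any instance of (d), the convergence is smooth by Proposition \ref{apriori}. The limit has $z(s)=z(s')$ for some $s<s'$. If $x_s\ge0$ everywhere, then $x$ is constant on $[s,s']$, so $y$ is strictly monotone there, a contradiction. Hence $\cos\theta<0$ somewhere on the limit curve, and on all nearby waves.
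\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{detailed}]
Let $\beta$ be as in Proposition \ref{nodal}. Part (I) follows from Proposition \ref{apriori}, formula \eqref{jump} and Proposition \ref{alt}. Here we use that, for fixed $G\ne0$, parts (i) and (iii) of Proposition \ref{apriori} bound $H$ and then $L$.

For (II), note that the shift $\theta\mapsto\theta(\cdot+\pi)$ translates a wave by half a period. Let $\NN$ consist of the two points $(0,c_\pm(k))$, together with all $(\theta,c)\in\Sigma$ such that $\max\{a_1,a_2\}<1$ and either $\theta$ or its shift is monotone. We show that $\NN$ is closed and open in $\Sigma$.

A non-flat limit of points of $\NN$ belongs to $\NN$ by Proposition \ref{nodal}. Suppose that non-flat points of $\NN$ converge to $(0,c)$. The limit given by Lemma \ref{small} is, possibly after a shift, nonnegative on $[0,\pi]$. It is therefore not orthogonal to $\sin\alpha$. So $\mu_1=1$, and $c=c_\pm(k)$. Thus $\NN$ is closed.

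The non-flat points of $\NN$ are strictly monotone up to the shift, by Proposition \ref{nodal}. Hence they are interior points. At $(0,c_\pm(k))$ we have $a_1+a_2=(1+G)/2<1$, and $\mu_l=1$ only for $l=1$. By Lemma \ref{small}, the nearby non-flat waves are, after normalization, close in $C^1$ to a nonzero multiple of $\sin\alpha$, so they lie in $\NN$. The same lemma shows that no other flat point of $\Sigma$ is nearby. Thus $\NN$ is open.

It follows that $\CC_\pm(k)\subset\NN$. This gives property (i) of Theorem \ref{main}, and it shows that the only possible flat states on the branch are $(0,c_\pm(k))$. Since $a_1,a_2<1$ and $\rho_1+\rho_2>0$, the speed is bounded. The rest of (II) follows from (I), Proposition \ref{alt} and Lemma \ref{long}.

For (III), suppose that the branch contains both $(0,c_-(k))$ and $(0,c_+(k))$. By connectedness it contains a non-flat wave whose speed is the midpoint of $c_\pm(k)$. At that speed $a_1+a_2$ takes its minimum value,
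\[
\frac{2\rho_1\rho_2V^2}{(\rho_1+\rho_2)\tau\xi}\le\beta .
\]
This contradicts the last assertion of Proposition \ref{nodal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The hypotheses of Theorem \ref{detailed}(II) and (III) hold for all large $k$. They hold for all $k$ if $V=0$ and $g(\rho_1-\rho_2)=0$. This proves (i) and (ii), and it leaves only the alternatives (a) and (d).

Suppose that $\rho_1\ne\rho_2$ or $V\ne0$. The equation $a_1=a_2$ says that $\rho_1(c-V)^2=\rho_2(c+V)^2$. It does not involve $k$, and it has at most two roots $c$. For each root, at most one $k$ gives $a_1=1/\pi$. When $V=0$ no $k$ does, since the only root is $c=0$. We take $k_0$ larger than these exceptional values. Then (a) is impossible by Theorem \ref{detailed}(II). So (d) occurs, and Proposition \ref{alt} completes the proof of (iii).

If $\rho_1=\rho_2=\rho$ and $V=0$, then $G=0$ and $a_1=a_2$ at every speed. Lemma \ref{nocontact} excludes (d), so (a) occurs. By Lemma \ref{long}, $\rho c^2/(2\tau\xi)\to1/\pi$ as $L\to\infty$, whereas $\rho c_\pm(k)^2/(2\tau\xi)=1/4$. This is (iv).
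\end{proof}

\begin{remark}[Closed loops]
Outcome (e) does occur, so Theorem \ref{main} cannot hold for all admissible $k$. Take $V=0$ and $\rho_1\ne\rho_2$, and vary $g$ so that $G$ is near $-1$. Then $2(a_1+a_2)=\nu c^2$ for a constant $\nu>0$. At $(c,G)=(0,-1)$ the eigenvalue $\mu_1=1$ is simple, and $\partial_G\mu_1\ne0$. By Lyapunov--Schmidt reduction, the small non-flat waves $\theta=\varepsilon\sin\alpha+O(\varepsilon^2)$ are described by an equation $G=\Phi(\varepsilon,c)$. The function $\Phi$ is smooth and even in each variable, and $\Phi(0,c)=-1+\nu c^2$.

At $c=0$, equation \eqref{eq} implies the pendulum equation $\theta_{ss}=G\sin\theta$. Its solutions of amplitude $\varepsilon$ have $L=\pi|G|^{-1/2}(1+\varepsilon^2/16+O(\varepsilon^4))$, while $\pi=L(1-\varepsilon^2/4+O(\varepsilon^4))$. Hence $\Phi(\varepsilon,0)=-1+\frac38\varepsilon^2+O(\varepsilon^4)$. So $\Phi$ has a nondegenerate minimum at the origin. For $G$ slightly greater than $-1$, the branch $\CC_+(k)=\CC_-(k)$ is therefore a small closed curve, and (e) is the only alternative which occurs.
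\end{remark}

\begin{thebibliography}{99}

\bibitem{AAPW}
B.F. Akers, D.M. Ambrose, K. Pond, and J.D. Wright.
Overturned internal capillary-gravity waves.
{\em Eur. J. Mech. B Fluids}, 57:143--151, 2016.

\bibitem{AAW}
B. Akers, D.M. Ambrose, and J.D. Wright.
Traveling waves from the arclength parameterization: vortex sheets with surface tension.
{\em Interfaces Free Bound.}, 15:359--380, 2013.

\bibitem{AAW2}
B.F. Akers, D.M. Ambrose, and J.D. Wright.
Gravity perturbed Crapper waves.
{\em Proc. R. Soc. A}, 470:20130526, 2014.

\bibitem{ACF}
H.W. Alt, L.A. Caffarelli, and A. Friedman.
Variational problems with two phases and their free boundaries.
{\em Trans. Amer. Math. Soc.}, 282:431--461, 1984.

\bibitem{ASW}
D.M. Ambrose, W.A. Strauss, and J.D. Wright.
Global bifurcation theory for periodic traveling interfacial gravity-capillary waves.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 33:1081--1101, 2016. arXiv:1411.5569.

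\bibitem{CH}
M. Cadiot and S.V. Haziot.
Global bifurcation and the constructive existence of overhanging periodic steady water waves.
arXiv:2607.13567.

\bibitem{CEG1}
D. C\'ordoba, A. Enciso, and N. Grubic.
On the existence of stationary splash singularities for the Euler equations.
arXiv:1412.7382.

\bibitem{CEG2}
D. C\'ordoba, A. Enciso, and N. Grubic.
Self-intersecting interfaces for stationary solutions of the two-fluid Euler equations.
arXiv:1906.02612.

\bibitem{Crapper}
G.D. Crapper.
An exact solution for progressive capillary waves of arbitrary amplitude.
{\em J. Fluid Mech.}, 2:532--540, 1957.

\bibitem{Duren}
P.L. Duren.
{\em Univalent functions}. Springer, New York, 1983.

\bibitem{GM}
J.B. Garnett and D.E. Marshall.
{\em Harmonic measure}. Cambridge University Press, Cambridge, 2005.

\bibitem{HTW}
B. Hilder, G. To, and E. Wahl\'en.
Global bifurcation of doubly periodic gravity-capillary waves on Beltrami flows.
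arXiv:2607.03282.

\bibitem{K}
H. Kielh\"ofer.
{\em Bifurcation theory}. Springer, New York, second edition, 2012.

\bibitem{Matioc}
B.-V. Matioc.
Global bifurcation for water waves with capillary effects and constant vorticity.
{\em Monatsh. Math.}, 174:459--475, 2014.

\bibitem{Okamoto}
H. Okamoto.
Uniqueness of Crapper's pure capillary waves of permanent shape.
{\em J. Math. Sci. Univ. Tokyo}, 12:67--75, 2005.

\bibitem{R}
P.H. Rabinowitz.
Some global results for nonlinear eigenvalue problems.
{\em J. Functional Analysis}, 7:487--513, 1971.

\bibitem{Toland}
J.F. Toland.
Stokes waves.
{\em Topol. Methods Nonlinear Anal.}, 7:1--48, 1996.

\bibitem{WW}
E. Wahl\'en and J. Weber.
Global bifurcation of capillary-gravity water waves with overhanging profiles and arbitrary vorticity.
arXiv:2109.06070.

\end{thebibliography}

\end{document}
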